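\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Complete equilibria with Epstein-Zin agents]{Endogenously complete equilibria with heterogeneous Epstein-Zin agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

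\begin{abstract}
In a finite horizon exchange economy driven by a multidimensional diffusion, we consider finitely many Epstein-Zin agents who trade long-lived assets with given dividends. Their risk aversions, elasticities of intertemporal substitution and discount rates are arbitrary positive numbers, and the aggregate endowment may be unbounded. Under a rank condition on terminal dividends, we prove that a Radner equilibrium with a dynamically complete market exists. Every efficient allocation is, moreover, supported by prices at which the market is complete. This extends the endogenous completeness theorem of Anderson and Raimondo from time additive to Epstein-Zin utility. The difficulty is that Pareto weights are stochastic, so that state prices are determined by a coupled and degenerate forward-backward system.
\end{abstract}

\keywords{Radner equilibrium, Endogenous completeness, Epstein-Zin utility, Forward-backward stochastic differential equation}
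\maketitle

\section{Introduction}

Epstein-Zin utility allows risk aversion and the elasticity of intertemporal substitution (EIS) to be chosen separately, and for this reason it is the usual preference in equilibrium asset pricing, cf. \cite{BY}. When investors differ in these parameters they trade with each other, and the distribution of wealth moves interest rates and risk premia, cf. \cite{GP, Bor}. Such models are commonly solved by computing an efficient allocation and pricing assets with its marginal utilities. This produces an equilibrium of the securities market provided that the assets, at the computed prices, span all risks. Since prices are endogenous, spanning has to be proved. The purpose of this paper is to prove it.

For a single agent facing given prices, the theory is well developed. Stochastic differential utility was introduced by Duffie and Epstein \cite{DE}, and complete markets were treated by Schroder and Skiadas \cite{SS}. Our starting point is the work of Xing \cite{Xing}, who solved the consumption investment problem in incomplete markets when risk aversion and EIS exceed one. He also verified that the utility gradient is a state price density, with equilibrium pricing as the intended application. See \cite{KSS, MX} for other parameters and for duality, and \cite{BL, Tai} for recent results on an infinite horizon.

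For several agents with time additive utility, Duffie and Huang \cite{DH} showed that spanning turns an Arrow-Debreu equilibrium into a Radner equilibrium. Anderson and Raimondo \cite{AR} derived spanning from assumptions on the primitives. Their theorem was extended by Hugonnier, Malamud, and Trubowitz \cite{HMT}, Riedel and Herzberg \cite{RH}, and Kramkov \cite{Kr}. In these papers the state price density is a known function of time and the exogenous state. Asset prices therefore solve linear parabolic equations, and their analyticity in time carries a rank condition backward from the horizon.

For several agents with recursive utility, Duffie, Geoffard, and Skiadas \cite{DGS} obtained efficient and Arrow-Debreu allocations in the framework of \cite{DE}, and described them by stochastic Pareto weights. Dumas, Uppal, and Wang \cite{DUW} formulated the planner's problem as a dynamic program. These results do not say whether given assets implement the allocations. Escauriaza, Schwarz, and Xing \cite{ESX} proved that an endogenous volatility is nondegenerate in a nonlinear equilibrium system, for exponential utility and one stock. To our knowledge, no endogenous completeness theorem has been available for heterogeneous Epstein-Zin agents.

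Theorems \ref{thm: complete} and \ref{thm: Radner} below provide one. They hold for any number of agents and Brownian motions, any finite horizon, and all positive preference parameters. No smallness or genericity condition is imposed. The proof departs from the time additive case in three respects.

First, Pareto weights and continuation utilities solve a fully coupled forward-backward system with exponential nonlinearities. We solve it globally by means of two a priori estimates, Lemmas \ref{lem: sup} and \ref{lem: Lip}. They remain uniform as some agents become negligible. This uniformity is needed because consumption shares come arbitrarily close to zero when the endowment is unbounded and risk aversions differ.

Second, the weights have finite variation, so the pricing equations are quasilinear and have no diffusion in these variables. We show that their solution is nevertheless analytic jointly in time and the weights (Proposition \ref{prop: analytic}).

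Third, the joint law of the state and the weights can be singular. It is then of no use to know that the relevant determinant vanishes only on a Lebesgue null set. We show instead that almost every zero met along the equilibrium path propagates to the horizon along a deterministic curve on which the exogenous state is frozen. At the horizon the rank condition excludes it.

As in \cite{Kr}, the state process has bounded, uniformly elliptic coefficients. This includes geometric Brownian dividends, but not a Gaussian expected growth rate. We also take the data to be smooth and time homogeneous, and do not seek the minimal regularity of \cite{Kr} or the infinite horizon of \cite{HMT}.

Section \ref{sec: main} describes the economy and states the results. Section \ref{sec: examples} applies them to two models. The proofs are given in the appendices.

\section{Main results}\label{sec: main}

\subsection{Epstein-Zin preferences}

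Let $(\mathcal F_t)_{0\le t\le T}$ be the augmented filtration of a $d$-dimensional Brownian motion $B$. A \emph{stream} is a nonnegative progressively measurable process $c$, read as a rate for $t<T$ and as a lump sum at $T$. We write
\[
 \pair{D}{c}_t:=\E_t\Big[\int_t^T D_sc_s\,ds+D_Tc_T\Big]
\]
for the value of $c$ at state prices $D$.

There are $N$ agents. Agent $i$ has risk aversion $\gamma_i>0$, EIS $\psi_i>0$, and discount rate $\delta_i>0$. Set
\[
 \kappa_i:=1-\gamma_i,\qquad \rho_i:=1-\frac1{\psi_i},\qquad \alpha_i:=\gamma_i-\frac1{\psi_i},\qquad \varphi_i(q):=\delta_i\int_0^q e^{\rho_i y}\,dy .
\]
We measure utility by the logarithm of its certainty equivalent. A \emph{plan} for agent $i$ is a pair $(c,U)$ of a stream with $c_T>0$ and an It\^o process such that
\begin{equation}\label{eq: utility}
 dU_t=-\Big[\varphi_i(\log c_t-U_t)+\frac{\kappa_i}{2}|Z_t|^2\Big]dt+Z_t\,dB_t,\qquad U_T=\log c_T .
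\end{equation}
When $\gamma_i\le1$, we also require that $\sup_t e^{U_t}\in L^{1+\varepsilon}$ for some $\varepsilon>0$. Plans are ranked by $U_0$.

\begin{rem}
For $\gamma_i\neq1$, the process $V=e^{\kappa_iU}/\kappa_i$ has drift $-f_i(c,V)$, where $f_i(c,V)=\kappa_iV\varphi_i(\log c-U)$ is the usual Epstein-Zin aggregator. Working with pairs $(c,U)$ makes our results independent of uniqueness for \eqref{eq: utility}: the equilibrium plan will be at least as good as every affordable plan. When $\gamma_i,\psi_i>1$, the competing plans include all admissible streams of \cite{Xing} with the utilities constructed there. For the equilibrium plans, $\sup_t(|U_t|+|\log c_t|)$ has all exponential moments, so they belong to that admissible class.
\end{rem}

\subsection{Efficient allocations}\label{subsec: efficient}

The state of the economy is the $\R^d$-valued diffusion
\[
 dX_t=b(X_t)\,dt+a(X_t)\,dB_t,\qquad X_0=x_0,
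\]
with generator $L=\frac12\operatorname{tr}(A\nabla^2)+b\cdot\nabla$, where $A=aa'$. The symbol $\nabla$ always refers to $x$. The aggregate endowment is $C_t=e^{g(X_t)}$ for $t<T$, and $C_T=e^{G(X_T)}$. Let $C_b^\infty$ denote the smooth functions which are bounded together with each of their derivatives.

\begin{ass}\label{ass: coeff}
$b$, $a$, $\nabla g$, and $G-g$ belong to $C_b^\infty$, and $A$ is uniformly positive definite.
\end{ass}

An \emph{allocation} is a family of plans $(c^i,U^i)_{i\le N}$ with $\sum_ic^i\le C$. It is \emph{efficient} if no allocation raises some $U^i_0$ without lowering another.

We first derive the equations for an efficient allocation formally, following \cite{DGS, DS}. Each agent's utility gradient $\exp(\int_0^t\partial_Vf_i\,ds)\,\partial_cf_i$ should be proportional to one process $D$. With $q^i:=\log c^i-U^i$, we have $\partial_Vf_i=-\delta_i-\alpha_i\varphi_i(q^i)$ and $\partial_cf_i=\delta_i\exp(-\gamma_iU^i-q^i/\psi_i)$. Introduce the logarithmic Pareto weights $\lambda^i$ and the processes $m^i$ by
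\begin{equation}\label{eq: weights}
 d\lambda^i_t=-\big[\delta_i+\alpha_i\varphi_i(q^i_t)\big]dt,\qquad m^i:=\lambda^i-\gamma_iU^i .
\end{equation}
The first order conditions and market clearing then read
\begin{equation}\label{eq: FOC}
 \log D_t=m^i_t+\log\delta_i-\frac{q^i_t}{\psi_i}\quad(t<T),\qquad \log D_T=m^i_T,\qquad \sum_ic^i=C .
\end{equation}
For time additive utility $\alpha_i=0$, and $\lambda$ is deterministic. In general, the forward equation \eqref{eq: weights} is coupled with the backward equations \eqref{eq: utility}.

To obtain bounded unknowns, we subtract the sharing rule of power utility agents. For $(y,\ell)\in\R\times\R^N$, define $\bar m(y,\ell)$, $\bar U^i(y,\ell)$, and $\bar s^i(y,\ell)$ by
\begin{equation}\label{eq: static}
 \bar U^i=\frac{\ell^i-\bar m}{\gamma_i},\qquad \bar s^i=e^{\bar U^i-y},\qquad \sum_i\bar s^i=1 .
\end{equation}
When the first argument is omitted, it is $y=g(x)$. Write $U=\bar U+u$ and $\log D=\bar m+p$. Then $m^i=\bar m-\gamma_iu^i$, and for $t<T$ the conditions \eqref{eq: FOC} become
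\begin{equation}\label{eq: pq}
 q^i=\psi_i(\log\delta_i-\gamma_iu^i-p),\qquad \sum_i\bar s^ie^{u^i+q^i}=1 .
\end{equation}
By monotonicity in $p$, these equations determine functions $p(x,\ell,u)$ and $q(x,\ell,u)$. Put
\[
 \Gamma^i(x,\ell,u):=-\delta_i-\alpha_i\varphi_i\big(q^i(x,\ell,u)\big).
\]

A \emph{decoupling field} on $[t_0,t_1]$ is a bounded continuous function $u:[t_0,t_1]\times\R^d\times\R^N\to\R^N$, uniformly Lipschitz in $\ell$, with the following property. For any starting point $(t,x,\ell)$, let $X_t=x$, $\lambda_t=\ell$, and
\begin{equation}\label{eq: flow}
 d\lambda_s=\Gamma(X_s,\lambda_s,u_s)\,ds,\qquad u_s:=u(s,X_s,\lambda_s),\qquad U_s:=\bar U(g(X_s),\lambda_s)+u_s .
\end{equation}
Then each $U^i$ follows the dynamics in \eqref{eq: utility} on $[t,t_1]$, with $\log c^i_s:=U^i_s+q^i(X_s,\lambda_s,u_s)$. The conditions at $T$ in \eqref{eq: FOC} amount to
\begin{equation}\label{eq: terminal}
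 u(T,x,\ell)=\bar U(G(x),\ell)-\bar U(g(x),\ell).
\end{equation}

\begin{prop}\label{prop: field}
Let Assumption \ref{ass: coeff} hold. There is a unique decoupling field on $[0,T]$ which satisfies \eqref{eq: terminal}.
\end{prop}

Each starting point now yields plans $(c^i,U^i)$ and a process $D$ satisfying \eqref{eq: FOC}, where
\begin{equation}\label{eq: D}
 D_s:=e^{\bar m(g(X_s),\lambda_s)+p(X_s,\lambda_s,u_s)}\quad(s<T),\qquad D_T:=e^{\bar m(G(X_T),\lambda_T)},\qquad c^i_T:=e^{U^i_T}.
\end{equation}
If the starting point is $(0,x_0,\ell)$, we say that they are \emph{generated by} $\ell$.

\begin{prop}\label{prop: efficient}
Let Assumption \ref{ass: coeff} hold, and let $D$ and $(c^i,U^i)_{i\le N}$ be generated by $\ell\in\R^N$. Every plan $(c,U)$ of agent $i$ satisfies
\begin{equation}\label{eq: support}
 e^{U_0-U^i_0}\le\frac{\pair{D}{c}_0}{\pair{D}{c^i}_0},
\end{equation}
with equality only if $c$ is a constant multiple of $c^i$. An allocation is efficient if and only if, up to null sets, it is generated by some $\ell$.
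\end{prop}

\subsection{Radner equilibrium}\label{subsec: Radner}

There are $d+1$ assets, indexed by $k=0,\dots,d$. Their vector of dividend streams is $\xi_t=h(X_t)$ for $t<T$, and $\xi_T=H(X_T)$.

\begin{ass}\label{ass: rank}
The functions $h,H:\R^d\to[0,\infty)^{d+1}$ are smooth, and $h$, $H$, $\nabla H$, $\nabla^2H$ grow at most exponentially. The $(d+1)\times(d+1)$ matrix $[H(x),\nabla H(x)]$ is invertible for almost every $x$.
\end{ass}

If asset $0$ is a zero coupon bond, this asks that the Jacobian of the other terminal dividends be invertible almost everywhere, as in \cite{AR, Kr}. For real analytic $H$ it suffices to check one point.

Agent $i$ receives an income stream $I^i$, which need not be Markovian, and initially holds $\bar\theta^i\in\R^{d+1}$ shares. Her endowment is $e^i:=I^i+\bar\theta^i\cdot\xi$.

\begin{ass}\label{ass: endow}
$e^i\ge0$ and $\pair{1}{e^i}_0>0$ for each $i$, and $\sum_ie^i=C$.
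\end{ass}

As in \cite{AR}, prices are quoted in an abstract unit of account. A \emph{price system} consists of a positive stream $D$, the price of the good, under which incomes and dividends have finite value, and a continuous semimartingale $S$ of asset prices with $S_T=D_T\xi_T$. Real asset prices are $S/D$, and the gains process is $\widehat S:=S+\int_0^\cdot D_s\xi_s\,ds$. A predictable $\widehat S$-integrable process $\theta$ \emph{finances} the stream $c$ for agent $i$ if
\begin{equation}\label{eq: budget}
 \theta_t\cdot S_t=\bar\theta^i\cdot S_0+\int_0^t\theta_s\,d\widehat S_s+\int_0^tD_s(I^i_s-c_s)\,ds\ \ge\ -\pair{D}{I^i}_t,\qquad t\in[0,T],
\end{equation}
and $\theta_T\cdot S_T=D_T(c_T-I^i_T)$. The inequality is the natural debt limit. A \emph{Radner equilibrium} consists of a price system, plans $(c^i,U^i)$, and strategies $\theta^i$ such that
\begin{enumerate}
 \item[i)] $\theta^i$ finances $c^i$, and $U^i_0\ge U_0$ for each plan $(c,U)$ whose stream agent $i$ can finance;
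 \item[ii)] $\sum_ic^i=C$ and $\sum_i\theta^i=\sum_i\bar\theta^i$.
\end{enumerate}

The candidate asset prices are $\cS(t,x,\ell):=\pair{D}{\xi}_t$, where $D$ is given by \eqref{eq: D} for the starting point $(t,x,\ell)$.

\begin{prop}\label{prop: analytic}
Let Assumptions \ref{ass: coeff} and \ref{ass: rank} hold. On $(0,T)\times\R^d\times\R^N$, the functions $u$ and $\cS$ are smooth, and they are real analytic in $(t,\ell)$ for each $x$. Both $\cS$ and $\nabla\cS$ are continuous up to $t=T$.
\end{prop}

Our first main result says that the market is complete at every efficient allocation.

\begin{thm}\label{thm: complete}
Let Assumptions \ref{ass: coeff} and \ref{ass: rank} hold. For any $\ell\in\R^N$, let $\lambda$ and $D$ be generated by $\ell$, and set $S_t:=\pair{D}{\xi}_t=\cS(t,X_t,\lambda_t)$. Then
\begin{equation}\label{eq: det}
 \det[\cS,\nabla\cS](t,X_t,\lambda_t)\neq0\qquad dt\otimes d\PP\text{-a.e.}
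\end{equation}
Consequently the market is dynamically complete: for each progressively measurable $c$ with $\pair{D}{|c|}_0<\infty$, there is a predictable $\widehat S$-integrable $\theta$ such that
\begin{equation}\label{eq: replicate}
 \theta_t\cdot S_t=\pair{D}{c}_t=\pair{D}{c}_0+\int_0^t\theta_s\,d\widehat S_s-\int_0^tD_sc_s\,ds,\qquad t\in[0,T].
\end{equation}
\end{thm}

Since no value of $\ell$ is excluded, we are free to choose $\ell$ to balance the budgets. This gives our second main result.

\begin{thm}\label{thm: Radner}
Let Assumptions \ref{ass: coeff}, \ref{ass: rank}, and \ref{ass: endow} hold. There is $\ell\in\R^N$ such that the prices $(D,S)$ and plans $(c^i,U^i)$ generated by $\ell$, together with suitable strategies, form a Radner equilibrium. Its allocation is efficient and its market is dynamically complete.
\end{thm}

The interest rate $r$ and the market price of risk $\eta$ can now be read from $D$. On $(0,T)$, write $dD/D=-r\,dt-\eta\,dB$ and $dC/C=\mu^C dt+\sigma^C dB$, and let $s^i:=c^i/C$.

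\begin{cor}\label{cor: rates}
In this equilibrium, each ratio of consumption to total wealth, $D_tc^i_t/\pair{D}{c^i}_t$, is bounded and bounded away from zero. Moreover, $dt\otimes d\PP$-a.e.,
\[
 \eta=\frac{\sigma^C+\sum_is^i\psi_i\alpha_iZ^i}{\sum_is^i\psi_i},\qquad
 r=\frac{\mu^C+\sum_is^i\psi_i\big(\delta_i-\frac12\alpha_i\kappa_i|Z^i|^2-\frac12\psi_i|\eta-\alpha_iZ^i|^2\big)}{\sum_is^i\psi_i}-\frac{|\eta|^2}2 .
\]
\end{cor}

\section{Examples}\label{sec: examples}

In both examples the number of agents, their preference parameters, and the horizon are arbitrary.

\subsection{Lucas trees}
Let $b$ and $a$ be constant, with $a$ invertible. For $k=1,\dots,d$, asset $k$ is a tree in unit supply with geometric Brownian dividends $h_k=H_k=e^{x_k}$. Asset $0$ is a bond in zero net supply, with $h_0=0$ and $H_0=1$. There is no other income, and each agent starts with a nonzero long position in the trees. Then $g=G=\log\sum_{k=1}^de^{x_k}$ has its gradient in $C_b^\infty$, and $\det[H,\nabla H]=e^{x_1+\dots+x_d}$. Theorems \ref{thm: complete} and \ref{thm: Radner} therefore hold without any parameter restriction. When $d=1$, this is the standard economy with one stock and one bond.

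\subsection{Persistent growth and stochastic volatility}
In the spirit of \cite{BY}, let $g=G=x_1$ and
\begin{align*}
 dX^1&=b_1(X^2)\,dt+\sigma(X^3)\,dB^1,\\
 dX^2&=b_2(X^2)\,dt+a_2\sigma(X^3)\,dB^2,\\
 dX^3&=b_3(X^3)\,dt+a_3\,dB^3 .
\end{align*}
Here $a_2,a_3>0$, the functions $b_1,b_2,b_3,\sigma$ are in $C_b^\infty$, and $\inf\sigma>0$. The drifts may be affine on any prescribed bounded interval. The assets are the bond, the claim to $C$, and two claims in zero net supply with terminal payoffs $e^{x_2}$ and $e^{x_3}$. Then $\det[H,\nabla H]=e^{x_1+x_2+x_3}$, and both theorems hold for any endowments satisfying Assumption \ref{ass: endow}.

\appendix
\section{Proofs in Section \ref{subsec: efficient}}

Unless stated otherwise, $K$ is a positive constant which depends only on $T$, the coefficients of the model, and the preferences. It may change from line to line. Volatilities carry the Euclidean norm, while $\CC^N$ carries the maximum norm and the induced operator norm. Let $\bS_r:=\{\ell\in\CC^N:|\im\ell|<r\}$. A real function of $(x,\ell)$ or $(t,x,\ell)$ is called \emph{regular} if, for some $r>0$, it has a bounded continuous extension to $\ell\in\bS_r$ which is holomorphic in $\ell$. By Cauchy's estimate, each of its $\ell$-derivatives is bounded on narrower strips. We often use that $\sup_s|X_s-x|$ has all exponential moments, uniformly in the starting point.

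\begin{lem}\label{lem: static}
The functions $\bar m$ and $\bar U$ extend holomorphically to a strip around $\R\times\R^N$, on which each derivative of positive order is bounded. For each $R$ there is $r>0$ such that $p$, $q$, and $\Gamma$ extend to $\ell\in\bS_r$, $|\re u|<R$, $|\im u|<r$. These extensions are smooth, holomorphic in $(\ell,u)$, and bounded together with their first derivatives in $(\ell,u)$.
\end{lem}

\begin{proof}
At a real point $(y,\ell)$, the increment $\mu=\bar m(y+y',\ell+\ell')-\bar m(y,\ell)$ solves
\[
 \sum_i\bar s^i(y,\ell)\exp\big((\ell'^i-\mu)/\gamma_i\big)=e^{y'} .
\]
This equation depends on $(y,\ell)$ only through $\bar s$, which lies in the compact unit simplex. At $\ell'=0$ and $\mu=0$, the $\mu$-derivative of the left side is nonzero on the whole simplex. The analytic implicit function theorem gives a uniformly bounded holomorphic solution on a polydisc of uniform radius. These local extensions agree on overlaps, and Cauchy's estimate bounds their derivatives. For the same reason, the solution $p$ of \eqref{eq: pq} is holomorphic in $(\bar s,u)$ near the product of the closed simplex and $[-R,R]^N$. The second claim follows by composition.
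\end{proof}

Define $\cR^i[\Xi]:=\kappa_i^{-1}\log\E[e^{\kappa_i\Xi}]$, or $\E[\Xi]$ if $\kappa_i=0$. Fix $\varepsilon_0>0$ with $|\kappa_i|\varepsilon_0\le\pi/3$ for all $i$. If a complex $\Xi$ has all exponential moments and $|\im\Xi|\le\varepsilon_0$, then $\re\E[e^{\kappa_i\Xi}]\ge\frac12\E|e^{\kappa_i\Xi}|$, so $\cR^i[\Xi]$ is defined by the principal logarithm. Differentiation along a segment gives, for two such variables,
\begin{equation}\label{eq: R Lip}
 |\cR^i[\Xi]-\cR^i[\Xi']|\le2\|\Xi-\Xi'\|_\infty .
\end{equation}

We construct the field backward in steps of fixed length, as in \cite{Del}, and keep track of holomorphy in $\ell$.

\begin{lem}\label{lem: local}
For each $R>0$ there is $\tau>0$ with the following property. Let $v_1(x,\ell)$ be regular, with $|v_1|\le R$ and $|\partial_\ell v_1|\le R$ for real $\ell$. If $0\le t_1-t_0\le\tau$, there is a regular decoupling field on $[t_0,t_1]$ which equals $v_1$ at $t_1$. Moreover, on any interval, two decoupling fields with the same terminal value coincide.
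\end{lem}

\begin{proof}
Given a function $v(t,x,\ell)$, solve the equation for $\lambda$ in \eqref{eq: flow} with $v$ in place of $u$. Put $q_s=q(X_s,\lambda_s,v(s,X_s,\lambda_s))$ and $(\Phi v)^i(t,x,\ell):=\cR^i[\Xi^i]$, where
\[
 \Xi^i:=\int_t^{t_1}\varphi_i(q^i_s)\,ds+v^i_1(X_{t_1},\lambda_{t_1})+\bar U^i(g(X_{t_1}),\lambda_{t_1})-\bar U^i(g(x),\ell).
\]
The dynamics in \eqref{eq: utility} say that $\exp(\kappa_i(U^i+\int\varphi_i(q^i)ds))$ is a local martingale, or that $U^i+\int\varphi_i(q^i)ds$ is one if $\kappa_i=0$. Thus, by the exponential moments of $X$, the Markov property, and martingale representation, a bounded continuous $v$ which is uniformly Lipschitz in $\ell$ is a decoupling field with terminal value $v_1$ exactly when $\Phi v=v$.

Let $K_1$ bound $|\partial_\ell\bar U|$ on its strip, and also $|\cR^i[\bar U^i(g(X_{t_1}),\ell)-\bar U^i(g(x),\ell)]|$ for real $\ell$ and $t\le t_1\le T$. Put $R':=4(R+2K_1+2)$. For small $r\le\frac12$, Cauchy's estimate gives $|v_1|,|\partial_\ell v_1|\le R+1$ on $\bS_r$. By Lemma \ref{lem: static} there is $\Lambda=\Lambda(R')$, independent of small $r$, which bounds $\Gamma$, the $\varphi_i(q^i)$, and $1+R'$ times their Lipschitz constants in $(\ell,u)$, on the set $\ell\in\bS_r$, $|u|\le R'$, $|\im u|\le R'r$. Consider
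\[
 \mathcal O:=\big\{(t,x,\ell):t_0\le t\le t_1,\ |\im\ell|<re^{-\Lambda(t_1-t)}\big\}.
\]
Let $\mathcal V$ be the set of continuous $v$ on $\mathcal O$ which are holomorphic in $\ell$, real for real $\ell$, and satisfy $|v|,|\partial_\ell v|\le R'$. It is complete in the supremum norm.

Take $v\in\mathcal V$ and $\Lambda\tau\le\frac12$. The vector field driving $\lambda$ is $\Lambda$-Lipschitz and real at real points. Hence $|\im\lambda_s|\le|\im\ell|e^{\Lambda(s-t)}$, and the path stays in $\mathcal O$. It is holomorphic in $\ell$, with $|\partial_\ell\lambda_s|\le2$ and $|\lambda_s-\ell|\le\frac12$. Therefore
\[
 |\partial_\ell\Xi|\le2\big(\tfrac12+R+1+K_1\big)+K_1\le R'/2 .
\]
In particular $|\im\Xi|\le\varepsilon_0$ for small $r$. So $\Phi v$ is well defined and holomorphic in $\ell$, and $|\partial_\ell\Phi v|\le R'$ by \eqref{eq: R Lip}. It is continuous, by continuous dependence of $X$ on its starting point and uniform integrability. For real $\ell$ we have $|\Phi v|\le\frac12+R+2K_1\le R'/2$, and hence $|\Phi v|\le R'$ on $\mathcal O$. Thus $\Phi$ maps $\mathcal V$ into itself.

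For $v,\tilde v\in\mathcal V$, Gronwall's inequality gives $|\lambda-\tilde\lambda|\le2\Lambda\tau\|v-\tilde v\|_\infty$. By \eqref{eq: R Lip}, $\|\Phi v-\Phi\tilde v\|_\infty\le K(R)\tau\|v-\tilde v\|_\infty$. So $\Phi$ is a contraction for a $\tau$ which depends on $R$, but not on $r$.

For real $\ell$ the last estimate applies to any two decoupling fields, with a constant depending on their bounds and Lipschitz constants. Applying it on successive short intervals proves uniqueness.
\end{proof}

We next record some identities for a decoupling field on $[t_0,T]$ satisfying \eqref{eq: terminal}. Fix a starting point $(t,x,\ell)$ and an agent, and drop her index. Put
\[
 k:=\varphi'(q)=\delta+\rho\varphi(q),\qquad w:=e^{U+m}=e^{\lambda+\kappa U}.
\]
By \eqref{eq: FOC}, $Dc=kw$ before $T$, and $D_Tc_T=w_T$. Since $d\lambda+k\,ds=\kappa\varphi(q)\,ds$, the process $w_s\exp(\int_t^sk)/w_t$ is the stochastic exponential of $\int\kappa Z\,dB$. It is a martingale, because $q$ is bounded and $\sup|U|$ has all exponential moments. Let $\PP^i$ be the measure with this density. If $Y$ is a bounded It\^o process whose $\PP^i$-drift $\mu$ is $ds\otimes d\PP^i$-integrable, then It\^o's formula for $\exp(-\int k)Y$ gives
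\begin{equation}\label{eq: Dynkin}
 w_tY_t=\E_t\Big[w_TY_T+\int_t^Tw_s(k_sY_s-\mu_s)\,ds\Big].
\end{equation}
In particular, $w^i=\pair{D}{c^i}$ is the total wealth of agent $i$.

Define $\kappa^*:=1-1/\gamma$ and $\varphi^*(y):=\min_q\{e^{q+y}-\varphi(q)\}$. The only minimizer is $q=\psi(\log\delta-y)$, where the value is $\delta-\varphi(q)/\psi$. Hence \eqref{eq: utility}--\eqref{eq: FOC} give
\begin{equation}\label{eq: dual}
 dm=-\Big[\varphi^*(\log D-m)+\frac{\kappa^*}2|z|^2\Big]ds+z\,dB,\qquad m_T=\log D_T,\qquad z=-\gamma Z .
\end{equation}
This is a logarithmic form of the dual recursion in \cite{MX}. The next lemma is the corresponding duality inequality, with room for bounded errors.

\begin{lem}\label{lem: Fenchel}
Fix an agent. Let $c$ be any stream, $D$ any positive stream, and $U,m$ It\^o processes with volatilities $Z,z$. Suppose that, for a constant $K_0\ge0$, their drifts are at least
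\[
 -\varphi(\log c-U)-\frac\kappa2|Z|^2-K_0\qquad\text{and}\qquad-\varphi^*(\log D-m)-\frac{\kappa^*}2|z|^2-K_0,
\]
respectively, and that $e^{U+m}$ is of class $(D)$. Then
\[
 e^{U_t+m_t}\le e^{2K_0T}\,\E_t\Big[\int_t^TD_sc_s\,ds+e^{U_T+m_T}\Big].
\]
\end{lem}

\begin{proof}
Put $q=\log c-U$ and $y=\log D-m$. The drift of $e^{U+m}+\int Dc\,ds$ is at least
\begin{equation}\label{eq: gap}
 e^{U+m}\Big[\big(e^{q+y}-\varphi(q)-\varphi^*(y)\big)+\frac1{2\gamma}|\gamma Z+z|^2-2K_0\Big].
\end{equation}
The first two terms in the bracket are nonnegative. So $e^{2K_0s+U_s+m_s}+\int_t^se^{2K_0v}D_vc_v\,dv$ is a local submartingale. Localize, and use the class $(D)$ property and monotone convergence.
\end{proof}

An It\^o process with bounded drift and volatility satisfies the condition on $U$ with $c=e^U$. It also satisfies the condition on $m$ with $D=e^m$. Three such test processes give the first a priori estimate.

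\begin{lem}\label{lem: sup}
Every decoupling field on $[t_0,T]$ satisfying \eqref{eq: terminal} obeys $|u|\le K$, where $K$ does not depend on $t_0$.
\end{lem}

\begin{proof}
Each bound below is proved at an arbitrary starting point $(t,x,\ell)$, and therefore holds along paths as well. The class $(D)$ condition is met in each use of Lemma \ref{lem: Fenchel}, since the suprema of the processes involved have all exponential moments.

\smallskip
\noindent\underline{Step 1: Upper bound on utilities.} Apply Lemma \ref{lem: Fenchel} to $(c^i,U^i)$ and the test process $m=-g(X)$. Since $c^i\le C$ and $G-g$ is bounded,
\begin{equation}\label{eq: step1}
 \bar s^ie^{u^i}=e^{U^i_t-g(x)}\le K .
\end{equation}

\noindent\underline{Step 2: Lower bound on $u$.} Choose $j$ for which $m^j_t$ is largest. Apply Lemma \ref{lem: Fenchel}, for agent $j$, to $(D,m^j)$ and the test process $U=g(X)$. We obtain
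\[
 e^{m^j_t+g(x)}\le K\pair{D}{C}_t=K\sum_ie^{m^i_t+U^i_t}.
\]
So $m^i_t+U^i_t\ge m^j_t+g(x)-K$ for some $i$. As $m^i_t\le m^j_t$ and $U^i_t\le g(x)+K$, this forces both $U^i_t\ge g(x)-K$ and $m^i_t\ge m^j_t-K$. Hence
\[
 m^j_t\le\ell^i-\gamma_iU^i_t+K\le\ell^i-\gamma_ig(x)+K\le\bar m+K,
\]
where the last step uses $\bar s^i\le1$. Since $m^j_t$ is the largest of the numbers $\bar m-\gamma_iu^i$, we have $u^i\ge-K$ for all $i$.

\smallskip
\noindent\underline{Step 3: State prices and large agents.} We use \eqref{eq: pq}. Some $i$ has $\bar s^ie^{u^i+q^i}\ge1/N$. For this agent $q^i\ge-K$ by \eqref{eq: step1}, and so $p\le K$ by Step 2. Also, some $i$ has $\bar s^i\ge1/N$. For this agent $|u^i|\le K$ by Steps 1 and 2, and $q^i\le K$ because $\bar s^ie^{u^i+q^i}\le1$. So $p\ge-K$. Combining $|p|\le K$ with Steps 1 and 2, we find for each $\varepsilon>0$ that
\begin{equation}\label{eq: large}
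 |q^i|+|\Gamma^i|\le K(\varepsilon)\qquad\text{whenever }\bar s^i\ge\varepsilon .
\end{equation}

\noindent\underline{Step 4: Upper bound on $u$.} Put $Y^j:=\lambda^j-\gamma_jg(X)$, and let $J_s$ be the smallest index at which $Y^j_s$ is maximal. Since $\bar s^j=\exp((Y^j-\bar m)/\gamma_j)$ sum to one, we have $0\le\bar m-\max_jY^j\le K$. Therefore $\bar s^{J_s}\ge1/K$. By \eqref{eq: large}, the process
\[
 \tilde m_s:=\max_jY^j_t+\sum_j\int_t^s1_{\{J_v=j\}}\,dY^j_v
\]
has drift and volatility bounded by $K$. Tanaka's formula, applied $N-1$ times, gives $\tilde m\le\max_jY^j$. Hence $e^{\tilde m}\le KD$ on $[t,T]$; before $T$ this uses $p\ge-K$, and at $T$ it uses the bound on $G-g$. Lemma \ref{lem: Fenchel} for $(c^i,U^i)$ and the test process $\tilde m$ yields
\[
 e^{U^i_t+\tilde m_t}\le K\pair{D}{c^i}_t=Ke^{U^i_t+m^i_t}.
\]
Thus $m^i_t\ge\bar m-K$, that is, $u^i\le K$.
\end{proof}

It follows that $p$, $q$, $\Gamma$, $k^i$, and $1/k^i$ are bounded by $K$. As $\bar m$ and $\bar U$ are Lipschitz, we get
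\begin{equation}\label{eq: compare}
 \big|\log D_s-\bar m(g(x),\ell)\big|+\big|\log c^i_s-\bar U^i(g(x),\ell)\big|\le K(1+|X_s-x|),\qquad s\in[t,T].
\end{equation}

The second estimate starts from an energy identity of the kind used for monotone forward-backward systems, cf. \cite{PW}. That identity weights agents by their wealth, so it says little about poor agents. We remove the weights with \eqref{eq: compare}.

\begin{lem}\label{lem: Lip}
Every regular decoupling field on $[t_0,T]$ satisfying \eqref{eq: terminal} obeys $|\partial_\ell u|\le K$ for real $\ell$, where $K$ depends neither on $t_0$ nor on the width of the strip.
\end{lem}

\begin{proof}
Let a dot denote the derivative with respect to one coordinate of the initial value $\ell$, and let $\Theta:=\dot D/D$. By regularity and Gronwall's inequality, $\dot\lambda$, $\dot U$, $\dot m$, $\dot q$, and $\Theta$ exist and are bounded, as are the corresponding difference quotients. These bounds depend on the field, and we use them only to justify the calculations.

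Fix an agent and drop her index. Differentiating the conditional form of $U_s=\cR[U_T+\int_s^T\varphi(q)]$ shows that $\dot U+\int k\dot q\,ds$ is a bounded $\PP^i$-martingale. Write it as a constant plus $\int\zeta\,dB^i$, where $B^i$ is the $\PP^i$-Brownian motion. From \eqref{eq: weights} and \eqref{eq: FOC},
\[
 d\dot U=-k\dot q\,ds+\zeta\,dB^i,\qquad d\dot m=\frac{k\dot q}\psi\,ds-\gamma\zeta\,dB^i,\qquad \Theta_s=\dot m_s-\frac{\dot q_s}\psi\quad(s<T),\qquad\Theta_T=\dot m_T .
\]
Moreover $\dot c=c(\dot U+\dot q)$ before $T$, and $\dot c_T=c_T\dot U_T$. Applying \eqref{eq: Dynkin} to $\dot m\dot U$, $\dot m^2$, and $\dot m$ gives
\begin{align}
 w_t\dot m_t\dot U_t&=\pair{D\Theta}{\dot c}_t+\E\int_t^Tw\Big(\frac{k\dot q^2}\psi+\gamma|\zeta|^2\Big)ds,\label{eq: en1}\\
 w_t\dot m_t^2&=\pair{D\Theta^2}{c}_t-\E\int_t^Tw\Big(\frac{k\dot q^2}{\psi^2}+\gamma^2|\zeta|^2\Big)ds,\label{eq: en2}\\
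 w_t\dot m_t&=\pair{D\Theta}{c}_t.\label{eq: en3}
\end{align}
Sum \eqref{eq: en1} over the agents, and let $\mathcal J\ge0$ be the sum of the last terms. Market clearing gives $\sum_i\dot c^i=0$. Since $\dot m^i_t=\dot\lambda^i_t-\gamma_i\dot U^i_t$ and $|\dot\lambda^i_t|\le1$, Young's inequality yields
\[
 \mathcal J+\frac12\sum_i\gamma_iw^i_t(\dot U^i_t)^2\le K\sum_iw^i_t .
\]
Summing \eqref{eq: en2}, we deduce
\[
 \pair{D\Theta^2}{C}_t\le\sum_iw^i_t(\dot m^i_t)^2+K\mathcal J\le K\sum_iw^i_t\le Ke^{\bar m+g(x)} .
\]
On the other hand, \eqref{eq: compare} gives $\pair{D}{(c^i)^2/C}_t\le Ke^{\bar m+2\bar U^i-g(x)}$. By \eqref{eq: en3} and the Cauchy-Schwarz inequality,
\[
 w^i_t|\dot m^i_t|\le\pair{D\Theta^2}{C}_t^{1/2}\,\pair{D}{(c^i)^2/C}_t^{1/2}\le Ke^{\bar m+\bar U^i}\le Kw^i_t .
\]
Hence $|\dot m^i_t|\le K$. The claim follows from $u^i=(\bar m-m^i_t)/\gamma_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: field}]
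The terminal value \eqref{eq: terminal} is regular by Lemma \ref{lem: static}. Let $R$ bound it and its $\ell$-derivative, and exceed the constants in Lemmas \ref{lem: sup} and \ref{lem: Lip}. Take $\tau$ from Lemma \ref{lem: local}. A regular field on $[t_1,T]$ satisfies the hypothesis of that lemma at $t_1$, so it extends to a regular field on $[(t_1-\tau)_+,T]$. The strip may shrink at each step, but time $0$ is reached in finitely many steps. Thus $u$ exists and is regular on $[0,T]$. Uniqueness is part of Lemma \ref{lem: local}.
\end{proof}

We will use the following form of Brouwer's theorem twice. Let $\Delta$ be the open unit simplex in $\R^N$. If $F:\Delta\to[1/M,M]^N$ is continuous, then
\begin{equation}\label{eq: Brouwer}
 F(s)\text{ is proportional to }s\text{ for some }s\in\Delta .
\end{equation}
Indeed, $F/\sum_iF^i$ maps the compact convex set $\{s\in\Delta:\min_is^i\ge1/(NM^2)\}$ into itself. For $s\in\Delta$, put $\ell^i(s):=\gamma_i(g(x_0)+\log s^i)$. Then $\bar m=0$ and $\bar s=s$ at $(x_0,\ell(s))$.

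\begin{proof}[Proof of Proposition \ref{prop: efficient}]
Let $(c,U)$ be a plan of agent $i$ with $\pair{D}{c}_0<\infty$. We first check that $e^{U+m^i}$ is of class $(D)$. For $\gamma_i\le1$ this follows from H\"older's inequality.

For $\gamma_i>1$ we add the candidate stream to $c$, a device from \cite{HHJ}. Put $Y:=U+m^i-\log\pair{D}{c+c^i}$, and denote its volatility by $v$. It is continuous, and $Y_T<0$. On $\{Y\ge0\}$ we have
\[
 \varphi(\log c-U)+\varphi^*(\log D-m^i)\le Dc\,e^{-U-m^i}\le\frac{D(c+c^i)}{\pair{D}{c+c^i}} .
\]
By \eqref{eq: utility} and \eqref{eq: dual}, the drift of $Y$ on this set is therefore at least
\[
 -\frac\kappa2|Z|^2-\frac{\kappa^*}2|z|^2+\frac12|Z+z-v|^2=\frac1{2\gamma}|\gamma Z+z-v|^2-\kappa^*z\cdot v+\frac{\kappa^*}2|v|^2 .
\]
The density of $\PP^i$ has volatility $\kappa Z^i=\kappa^*z$, and $\kappa^*>0$. So $e^{-\kappa^*Y}$, started at any $t$ and stopped when $Y$ first becomes nonpositive, is a positive local $\PP^i$-supermartingale, hence a supermartingale. On $\{Y_t>0\}$ it starts below $1$ and ends at $1$, so this event is null. Thus $e^{U+m^i}\le\pair{D}{c+c^i}$, which is of class $(D)$.

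Lemma \ref{lem: Fenchel} with $K_0=0$ now gives $e^{U_0+m^i_0}\le\pair{D}{c}_0$. Dividing by $w^i_0=\pair{D}{c^i}_0$ proves \eqref{eq: support}. If equality holds, then \eqref{eq: gap} vanishes almost everywhere. So $\log c-U=q^i$ and $Z=Z^i$. Hence $U-U^i$ is constant and $c=e^{U_0-U^i_0}c^i$.

An allocation improving on the one generated by $\ell$ would cost more than $\pair{D}{C}_0$ by \eqref{eq: support}, which is impossible. Conversely, let $(\tilde c^i,\tilde U^i)_{i\le N}$ be efficient. Apply \eqref{eq: Brouwer} to $F^i(s)=\exp(\tilde U^i_0-u^i(0,x_0,\ell(s)))$. The allocation generated by the resulting $\ell(s)$ has $\tilde U^i_0-U^i_0=\nu$ for a number $\nu$ independent of $i$. Efficiency gives $\nu\ge0$. Summing \eqref{eq: support} in the form $e^\nu\pair{D}{c^i}_0\le\pair{D}{\tilde c^i}_0$ gives $\nu\le0$. So $\nu=0$, equality holds for each $i$, and the two allocations coincide.
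\end{proof}

\section{Proofs in Section \ref{subsec: Radner}}

Analytic semigroups were used for linear pricing equations in \cite{KP, RH}. We combine them with the shrinking domain proof of the Cauchy-Kovalevskaya theorem, cf. \cite{Ni, Wa}, which absorbs the loss of one derivative in $\ell$.

\begin{proof}[Proof of Proposition \ref{prop: analytic}]
We solve the pricing equations for short complex times and then identify the solution.

\smallskip
\noindent\underline{Step 1: Normalization.} Let $\chi(x)=K\sqrt{1+|x|^2}$, with $K$ so large that $h$, $H$, $\nabla H$, and $\nabla^2H$ are $O(e^\chi)$. Put $n:=\bar m+\chi$. Then $e^{-n}\cS$ is regular. Indeed, $u$ is regular, so for $\ell$ in a narrow strip the path $\lambda$ stays in a strip on which $\Gamma$ and $p$, evaluated at $u$, are bounded and holomorphic. The bound on $\log D$ in \eqref{eq: compare} persists for such $\ell$, and dominated convergence applies.

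Let $W$ be the vector with the $N+d+1$ components $(e^{\kappa_iu^i}-1)/\kappa_i$ and $e^{-n}\cS_k$, where the former means $u^i$ if $\kappa_i=0$. Then $W$ is regular. Its real values lie in a compact box $\mathcal I$ whose first $N$ sides are the images of a bounded interval of values of $u^i$. The equations associated with $U=\bar U+u$ and $\cS$ are
\begin{equation}\label{eq: PDE}
\begin{split}
 (\partial_t+L+\Gamma\cdot\partial_\ell)U^i+\frac{\kappa_i}2\nabla U^i\cdot A\nabla U^i+\varphi_i(q^i)&=0,\\
 (\partial_t+L+\Gamma\cdot\partial_\ell)\cS_k+e^{\bar m+p}h_k&=0 .
\end{split}
\end{equation}
For smooth functions they are equivalent to
\begin{equation}\label{eq: W}
 \partial_tW^j+\big(L+\beta_j(x,\ell)\cdot\nabla\big)W^j+\Gamma(x,\ell,W)\cdot\partial_\ell W^j+F^j(x,\ell,W)=0 .
\end{equation}
Here $\Gamma$, $p$, and $q$ are expressed through $W$. For the components of agent $i$ and of asset $k$, respectively,
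\begin{align*}
 \beta_j&=\kappa_iA\nabla\bar U^i,& F^j&=(1+\kappa_iW^j)\Big(L\bar U^i+\frac{\kappa_i}2\nabla\bar U^i\cdot A\nabla\bar U^i+\Gamma\cdot\partial_\ell\bar U^i+\varphi_i(q^i)\Big),\\
 \beta_j&=A\nabla n,& F^j&=W^j\Big(Ln+\frac12\nabla n\cdot A\nabla n+\Gamma\cdot\partial_\ell n\Big)+e^{p-\chi}h_k .
\end{align*}
By Lemma \ref{lem: static}, there are $r_1,\varepsilon>0$ such that $\beta$, $\Gamma$, and $F$ are bounded, smooth, and holomorphic in $(\ell,W)$, for $\ell\in\bS_{r_1}$ and complex $W$ within $2\varepsilon$ of $\mathcal I$. We may assume that $W(t,x,\cdot)$ is bounded and holomorphic on $\bS_{r_1}$ too. From now on $K$ may depend on $r_1$ and $\varepsilon$.

\smallskip
\noindent\underline{Step 2: The linear part.} Let $\|\cdot\|$ be the supremum norm in $x$. Consider $L$ on $C_b(\R^d;\CC)$, with domain $\{v\in\bigcap_{p<\infty}W^{2,p}_{\rm loc}:v,Lv\in C_b\}$. We use Stewart's theorem, cf. \cite[Section 3.1.2]{Lu}: when $\re\mu$ is large, $\mu-L$ is invertible and
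\[
 |\mu|\,\|v\|+|\mu|^{1/2}\|\nabla v\|\le K\|(\mu-L)v\| .
\]
A Neumann series gives the same statement for $L+\beta_j(\cdot,\ell)\cdot\nabla$, uniformly in $\ell\in\bS_{r_1}$, with a resolvent holomorphic in $\ell$. Let $L_\ell$ be the diagonal operator with these entries. The Dunford integral \cite[Section 2.1]{Lu} defines $P_z(\ell)=e^{zL_\ell}$ for $z$ in a fixed sector around the positive axis. It is holomorphic in $(z,\ell)$, and
\begin{equation}\label{eq: semigroup}
 \|P_z\|+|z|^{1/2}\|\nabla P_z\|+|z|\,\|\partial_zP_z\|\le K,\qquad|z|\le1 .
\end{equation}
For real $z$ and $\ell$, each entry of $P_z$ is the transition operator of the diffusion with drift $b+\beta_j$ and volatility $a$.

Fix $t_1\in(0,T]$, and put $W_0(z,\ell):=P_z(\ell)W(t_1,\cdot,\ell)$. For real $(z,\ell)$ its values lie in $\mathcal I$. By \eqref{eq: semigroup} and Cauchy's estimate, there are $\vartheta,r\in(0,1)$, independent of $t_1$, such that $\|\partial_\ell W_0\|\le K$ and $W_0$ stays within $\varepsilon/2$ of $\mathcal I$ whenever $|\arg z|<\vartheta$, $|z|\le1$, and $\ell\in\bS_r$.

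\smallskip
\noindent\underline{Step 3: The nonlinear problem.} For $M\ge1$, let
\[
 \varrho(z,\ell):=r-|\im\ell|-M|z|,\qquad\mathcal O:=\{(z,\ell):z\ne0,\ |\arg z|<\vartheta,\ \varrho(z,\ell)>0\}.
\]
Consider the Banach space of holomorphic maps $\Psi:\mathcal O\to C_b(\R^d;\CC^{N+d+1})$ with $\|\Psi\|_*:=\sup_{\mathcal O}\varrho^{1/2}\|\Psi\|<\infty$. Integrating along the segment, define the holomorphic map
\[
 J\Psi(z,\ell):=\int_0^zP_{z-z'}(\ell)\Psi(z',\ell)\,dz' .
\]
The integrand is bounded by $K\|\Psi\|_*\varrho(z',\ell)^{-1/2}$. By Cauchy's estimate on discs of radius $\varrho(z',\ell)/2$, its $\ell$-derivative is bounded by $K\|\Psi\|_*\varrho(z',\ell)^{-3/2}$. Since $\varrho(z',\ell)=\varrho(z,\ell)+M|z-z'|$ on the segment, integration gives
\begin{equation}\label{eq: J}
 \|J\Psi\|+\varrho^{1/2}\|\partial_\ell J\Psi\|\le\frac KM\|\Psi\|_*\qquad\text{on }\mathcal O,
\end{equation}
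with $K$ independent of $M$. Put $\widetilde W:=W_0+J\Psi$ and
\[
 \Phi\Psi:=\Gamma(\cdot,\ell,\widetilde W)\cdot\partial_\ell\widetilde W+F(\cdot,\ell,\widetilde W).
\]
Let $\|\Psi\|_*,\|\Psi'\|_*\le R$. If $M$ is large in terms of $R$, then $\widetilde W$ stays within $\varepsilon$ of $\mathcal I$, where $\Gamma$ and $F$ are bounded and Lipschitz in $W$. So \eqref{eq: J} gives
\[
 \|\Phi\Psi\|_*\le K_2\Big(1+\frac RM\Big),\qquad\|\Phi\Psi-\Phi\Psi'\|_*\le\frac{K_2}M\Big(1+\frac RM\Big)\|\Psi-\Psi'\|_*,
\]
where $K_2$ is independent of $R$, $M$, and $t_1$. Take $R=2K_2$ and then $M$ large. The map $\Phi$ is a contraction of this ball, and we let $\Psi$ be its fixed point. The iteration preserves reality at real $(z,\ell)$, so $\widetilde W$ is real there.

\smallskip
\noindent\underline{Step 4: Smoothness and identification.} For real $z>0$ the source $\Psi$ is locally Lipschitz in $z$. Hence the mild solution $\widetilde W$ lies in the domain of $L_\ell$ and satisfies $\partial_z\widetilde W=L_\ell\widetilde W+\Psi$, cf. \cite[Theorem 4.3.1]{Lu}. By analytic continuation, for a fixed large $\mu$,
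\[
 \widetilde W=(\mu-L_\ell)^{-1}\big(\mu\widetilde W-\partial_z\widetilde W+\Psi\big)\qquad\text{on }\mathcal O .
\]
So $\widetilde W$ is locally bounded on $\mathcal O$ with values in $C^1_b$. Suppose that it is locally bounded with values in the H\"older space $C^{\nu+1/2}$ of each ball in $\R^d$, for an integer $\nu\ge0$. By Cauchy's formula so are $\partial_z\widetilde W$ and $\partial_\ell\widetilde W$, and hence so is $\Psi=\Phi\Psi$. Interior Schauder estimates then raise $\nu$ to $\nu+2$. Thus $\widetilde W$ is smooth in all variables.

Now take real $\ell$ and $z=t_1-t\in(0,r/(2M)]$. There $\varrho\ge r/2$, so $\widetilde W$, $\partial_\ell\widetilde W$, and $\Psi$ are bounded. As $z\downarrow0$, $\widetilde W$ converges to $W(t_1,\cdot,\cdot)$ locally uniformly, by the Feller property and the bound on $\partial_\ell\widetilde W$. Let $(\tilde u,\widetilde\cS)$ be obtained from $\widetilde W$ by undoing the normalization. Then $(\bar U+\tilde u,\widetilde\cS)$ solves \eqref{eq: PDE}. By It\^o's formula, $\tilde u$ is a decoupling field, so $\tilde u=u$ by Lemma \ref{lem: local}. Likewise $\widetilde\cS(s,X_s,\lambda_s)+\int D\xi\,ds$ is a local martingale with an integrable supremum, so $\widetilde\cS=\cS$. Since $r/(2M)$ does not depend on $t_1$, the open intervals $(t_1-r/(2M),t_1)$ cover $(0,T)$. This proves smoothness and analyticity.

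Finally take $t_1=T$. The function $W_T:=W(T,\cdot,\ell)$ is bounded in $C_b^2$, uniformly in real $\ell$. Therefore
\[
 \widetilde W(z,\ell)-W_T=\int_0^zP_{z-z'}(\ell)\big(L_\ell W_T+\Psi(z',\ell)\big)\,dz' .
\]
By \eqref{eq: semigroup}, this is $O(\sqrt z)$ in $C^1_b$, uniformly in real $\ell$. The continuity of $\cS$ and $\nabla\cS$ at $T$ follows.
\end{proof}

Fix $\ell\in\R^N$, let $\lambda$ be generated by $\ell$, and put $\mathbf Y_t:=(t,X_t,\lambda_t)$. Introduce the vector field
\[
 \cD:=\partial_t+\Gamma\big(x,\ell',u(t,x,\ell')\big)\cdot\partial_{\ell'}
\]
in the variables $(t,x,\ell')\in(0,T)\times\R^d\times\R^N$. It moves time and the weights, and leaves $x$ fixed.

\begin{lem}\label{lem: zero}
If $f$ is smooth on $(0,T)\times\R^d\times\R^N$, then $\cD f(\mathbf Y)=0$ holds $dt\otimes d\PP$-a.e. on the set $\{f(\mathbf Y)=0\}$.
\end{lem}

\begin{proof}
The process $f(\mathbf Y)$ is a continuous semimartingale on compact subintervals of $(0,T)$. By the occupation times formula, its quadratic variation does not charge its zero set. Since $A$ is positive definite, $\nabla f(\mathbf Y)=0$ a.e. on $\{f(\mathbf Y)=0\}$. Applying this to each $\partial_{x_j}f$ shows that also $\nabla^2f(\mathbf Y)=0$ a.e. on that set.

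Fix a path on which $X$ is H\"older continuous of order $2/5$. Let $t$ be a time at which $f$, $\nabla f$, and $\nabla^2f$ all vanish at $\mathbf Y_t$. As $\sigma\to0$,
\[
 f(t,X_{t+\sigma},\lambda_t)=O(|X_{t+\sigma}-X_t|^3)=o(\sigma).
\]
Since $\lambda$ is continuously differentiable, we also have
\[
 f(\mathbf Y_{t+\sigma})-f(t,X_{t+\sigma},\lambda_t)=\sigma\,\cD f(\mathbf Y_t)+o(\sigma).
\]
If $\cD f(\mathbf Y_t)\ne0$, then $t$ is therefore an isolated zero of $f(\mathbf Y)$. A path has at most countably many isolated zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: complete}]
Let $f:=\det[\cS,\nabla\cS]$. By Proposition \ref{prop: analytic} it is smooth and continuous up to $T$. It is analytic in time and the weights for fixed $x$, because Step 4 above shows that $\widetilde W$ is holomorphic with values in $C^1_b$. Repeated use of Lemma \ref{lem: zero} gives
\begin{equation}\label{eq: flat}
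 \cD^\nu f(\mathbf Y)=0\quad\text{for all }\nu\ge0,\qquad\text{a.e. on }\{f(\mathbf Y)=0\}.
\end{equation}

Suppose that all $\cD^\nu f$ vanish at a point $(t,x,\ell')$ with $0<t<T$. Keeping $x$ fixed, solve
\[
 \frac{dy(s)}{ds}=\Gamma\big(x,y(s),u(s,x,y(s))\big),\qquad y(t)=\ell' .
\]
The right side is bounded and Lipschitz in $y$, so $y$ exists on $[0,T]$. It is analytic in $(s,y)$ for $s\in(0,T)$, so $y$ is analytic there. Thus $s\mapsto f(s,x,y(s))$ is analytic on $(0,T)$. Its derivatives at $t$ are the numbers $\cD^\nu f(t,x,\ell')$, so it vanishes identically. Now $\cS(T,x,\cdot)=e^{\bar m(G(x),\cdot)}H(x)$. Letting $s\uparrow T$ and subtracting multiples of the first column from the others, we get
\[
 0=f(T,x,y(T))=e^{(d+1)\bar m(G(x),y(T))}\det[H,\nabla H](x).
\]
Hence $x$ lies in the Lebesgue null set of Assumption \ref{ass: rank}. For $t>0$, the variable $X_t$ has a density by uniform ellipticity. Together with \eqref{eq: flat}, this proves \eqref{eq: det}.

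The gains process $\widehat S$ is a martingale, and $d\widehat S=\nabla\cS(\mathbf Y)a(X)\,dB$ because $\lambda$ has finite variation. Given $c$, write the martingale $\pair{D}{c}+\int_0^\cdot Dc\,ds$ as $\pair{D}{c}_0+\int_0^\cdot\zeta\,dB$ with $\zeta$ predictable. Where $0<t<T$ and $f(\mathbf Y_t)\neq0$, let $\theta_t$ be the unique solution of
\begin{equation}\label{eq: hedge}
 \theta_t\cdot S_t=\pair{D}{c}_t,\qquad\theta_t'\,\nabla\cS(\mathbf Y_t)\,a(X_t)=\zeta_t .
\end{equation}
On the remaining null set put $\theta_t=\pair{D}{c}_tS_t/|S_t|^2$. Here $S$ never vanishes, since dividends are nonnegative and $H(X_T)\ne0$ a.s. As $\int_0^T|\zeta|^2dt<\infty$, the process $\theta$ is $\widehat S$-integrable in the vector sense, and \eqref{eq: replicate} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Radner}]
We choose the initial weights by Negishi's method \cite{Ne}. For $s\in\Delta$, let $D$ and $c^i$ be generated by $\ell(s)$. Then
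\[
 \pair{D}{c^i}_0=w^i_0=s^i\exp\big(g(x_0)+\kappa_iu^i(0,x_0,\ell(s))\big).
\]
By \eqref{eq: compare}, $|\log D_t|\le K(1+|X_t-x_0|)$ uniformly in $s$. With Assumption \ref{ass: endow}, this shows that $\pair{D}{e^i}_0$ lies between two positive constants. It is continuous in $s$ by dominated convergence. So \eqref{eq: Brouwer} applies to $F^i(s)=s^i\pair{D}{e^i}_0/\pair{D}{c^i}_0$. It gives an $s$ at which the ratio $\pair{D}{e^i}_0/\pair{D}{c^i}_0$ does not depend on $i$. Since $\sum_ie^i=\sum_ic^i$, we conclude that
\begin{equation}\label{eq: balanced}
 \pair{D}{c^i}_0=\pair{D}{e^i}_0=\bar\theta^i\cdot S_0+\pair{D}{I^i}_0,\qquad i=1,\dots,N .
\end{equation}

For $i<N$, let $\theta^i$ replicate $c^i-I^i$ as in \eqref{eq: replicate}. Put $\theta^N:=\sum_i\bar\theta^i-\sum_{i<N}\theta^i$. The constant strategy $\sum_i\bar\theta^i$ replicates $\sum_i\bar\theta^i\cdot\xi=\sum_i(c^i-I^i)$. By linearity, $\theta^N$ replicates $c^N-I^N$. Thus all markets clear. By \eqref{eq: balanced} and $\pair{D}{c^i}\ge0$, each $\theta^i$ finances $c^i$.

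Finally, let $\theta$ finance the stream of a plan $(c,U)$ of agent $i$. By \eqref{eq: budget}, the process $\theta\cdot S+\pair{D}{I^i}+\int_0^\cdot Dc\,ds$ is a nonnegative local martingale, hence a supermartingale. Comparing its values at $0$ and $T$, and using \eqref{eq: balanced}, gives $\pair{D}{c}_0\le\pair{D}{c^i}_0$. So $U_0\le U^i_0$ by \eqref{eq: support}. Efficiency and completeness follow from Proposition \ref{prop: efficient} and Theorem \ref{thm: complete}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: rates}]
The ratio of consumption to wealth equals $k^i$ before $T$, so the bounds follow from Lemma \ref{lem: sup}. By Proposition \ref{prop: analytic}, $D$ is an It\^o process on compact subintervals of $(0,T)$. From \eqref{eq: FOC}, $\log c^i=\psi_i(\lambda^i-\alpha_iU^i-\log D+\log\delta_i)$. Hence \eqref{eq: utility} and \eqref{eq: weights} give
\[
 d\log c^i=\psi_i\Big(r-\delta_i+\frac12|\eta|^2+\frac12\alpha_i\kappa_i|Z^i|^2\Big)dt+\psi_i(\eta-\alpha_iZ^i)\,dB .
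\]
The two formulas follow by matching volatilities and drifts in $\sum_idc^i=dC$.
\end{proof}

\end{document}
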